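\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{qu}{Question}
\newtheorem{theore}{Theorem}[section]
\newtheorem{corol}[theore]{Corollary}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand\cu{\underline{C}}
\newcommand\bu{\underline{B}}
\newcommand\hw{\underline{Hw}}
\newcommand\obj{\operatorname{Obj}}
\newcommand\id{\operatorname{id}}
\newcommand\co{\operatorname{Cone}}
\newcommand\rk{\operatorname{rk}}
\newcommand\inn{\operatorname{inn}}
\newcommand\proj{\operatorname{proj}}
\newcommand\End{\operatorname{End}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\re{\mathbb{R}}
\newcommand\pp{\mathbb{P}}
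\newcommand\tri{\mathcal{T}}
\newcommand\de{\delta}
\newcommand\bde{\overline{\delta}}
\newcommand\hde{\widehat{\delta}}
\newcommand\ve{\varepsilon}
\newcommand\sm[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{subsection}

\begin{document}

\title{On the existence of rank functions and their extension from hearts of weight structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every ring satisfying the rank condition (in particular, every stably finite ring) has a Sylvester rank function. This answers a question of Hung and Li. Moreover, every state on $K_0$ of a ring is induced by a Sylvester rank function.

These facts are special cases of a statement on triangulated categories: any non-negative additive function on the heart of a bounded weight structure extends to a rank function. It rests on a duality between rank functions and stable numbers of cells, which we obtain from a counting lemma that generalizes a lemma of Bondarko and Sosnilo on retracts.

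As an application of the method we describe all inequalities between ranks of matrices that hold over a given ring.
\end{abstract}

\tableofcontents

\section*{Introduction}

A Sylvester rank function on a ring $R$ assigns a non-negative real number to each matrix over $R$, subject to the usual properties of rank (see Definition \ref{drank}). If $R$ has such a function, then it satisfies the {\it rank condition}: $R^{n+1}$ is never a direct summand of $R^n$. This paper is devoted to the converse.

\begin{qu}[{\cite[Questions 3.4 and 3.5]{hl}}]
Does the rank condition imply the existence of a Sylvester rank function? Equivalently, does every stably finite ring have one?
\end{qu}

The answer is positive, and much more is true. Rank functions on triangulated categories are understood in the sense of Chuang and Lazarev \cite{cl}.

\begin{theore}\label{tint}
Let $R$ be a non-zero ring and let $\cu$ be an essentially small triangulated category.
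\begin{enumerate}
\item\label{i1} $R$ has a Sylvester rank function if and only if it satisfies the rank condition.

\item\label{i2} Every state on $K_0(R)$ is induced by a Sylvester rank function.

\item\label{i3} If $w$ is a bounded weight structure on $\cu$, then every non-negative additive function on the objects of its heart extends to a rank function on $\cu$.

\item\label{i4} Let $G$ densely generate $\cu$, and let $\de_G(X)$ be the least number of shifts of $G$ from which one can build, by extensions, an object having $X$ as a retract. Then
\[
\max_{\rho(G)\le 1}\rho(X)=\inf_{m,n\ge 1}\frac{\de_G\bigl((X\oplus X[1]\oplus\dots\oplus X[n-1])^m\bigr)}{mn},
\]
where $\rho$ runs through rank functions on $\cu$.

\item\label{i5} Let $A$ and $B$ be matrices over $R$. The inequality $\rk A\le \rk B$ holds for all Sylvester rank functions if and only if for each $\ve>0$ there are $n\ge 1$, $m\le \ve n$, and a block triangular matrix with $n$ diagonal blocks equal to $A$ that factors through $B^{\oplus n}\oplus I_m$.
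\end{enumerate}
\end{theore}

\begin{corol}\label{cint}
A simple ring is stably finite if and only if it has a faithful Sylvester rank function. The rank condition is preserved by derived equivalences.
\end{corol}

Part \ref{i1} was known for special classes of rings. For von Neumann regular rings it is due to Goodearl and Handelman (\cite{gh}, \cite[Theorem 18.3]{goo}); for hereditary rings see \cite[Chapter 1]{sch}. For $C^*$-algebras it follows from a theorem of Cuntz \cite{cun}, as observed in \cite[\S3]{hl}, and part \ref{i2} is a counterpart for arbitrary rings of the theorem of Blackadar and R{\o}rdam \cite{br} on states and quasitraces. The best general result known to us is \cite[Proposition 3.2]{hl}: a Sylvester rank function exists unless one can pass from $I_n$ to $I_{n+1}$ by a finite chain of factorizations and degenerations $\sm CE0D\rightsquigarrow \sm C00D$. The rank condition only forbids chains without degenerations, and the problem is to get rid of these.

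We do this with an overlapping argument that resembles one of Bondarko and Sosnilo. In \cite[Lemma 1.1.1]{bs} they build a retract $N$ of $M=N\oplus P$ from $M,M[1],\dots,M[2n-1]$ and one remote copy $N[2n]$ of $N$. Neighbouring triangles in their proof overlap so that each unwanted piece completes the next one to a shift of $M$, and an error survives only at the end. They use this to construct weight structures. We overlap $n$ copies of an arbitrary distinguished triangle $X\to Y\to Z$ and count the factors. It turns out that $Y^n$ is a retract of an iterated extension of just $n+1$ copies of $X\oplus Z$. So, in the limit, an extension costs no more than its degeneration, and the Hahn--Banach theorem produces rank functions. To see that they have the prescribed values on a heart we use an argument from \cite{bs}, which locates retracts inside weight decompositions.

The paper is arranged as follows.

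In \S\ref{sprelim} we fix notation and collect auxiliary statements; all of them are variants of known facts.

In \S\ref{smain} we prove parts \ref{i1}--\ref{i4} of the theorem and Corollary \ref{cint}.

In \S\ref{sex} we give examples showing that the stabilizations and the negativity assumption in these results are necessary.

In \S\ref{smat} we carry out the construction directly for matrices. This gives part \ref{i5}, and also a second proof of part \ref{i1} that uses no triangulated categories.

\section{Preliminaries}\label{sprelim}

In \S\ref{snot} we discuss extensions and negative subcategories. In \S\ref{srank} we recall the two kinds of rank functions and relate them. In \S\ref{shb} we prove the form of the Hahn--Banach theorem that is needed below.

\subsection{Extensions, retracts, and weight structures}\label{snot}

Rings are associative, unital and non-zero, and $\proj R$ is the category of finitely generated projective right $R$-modules. The symbol $\cu$ stands for an essentially small triangulated category. We write $X^m$ for the direct sum of $m$ copies of an object $X$. Retracts in $\cu$ are the same as direct summands.

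For classes $D,D'\subset\obj\cu$ we denote by $D*D'$ the class of those $Y$ that fit into a distinguished triangle $X\to Y\to Z\to X[1]$ with $X\in D$ and $Z\in D'$. This operation is associative by the octahedral axiom \cite[Lemme 1.3.10]{bbd}. We do not distinguish $X$ from $\{X\}$, and the empty product is the class of zero objects. Since direct sums of distinguished triangles are distinguished, induction on $r$ gives the following: if $Y\in X_1*\dots*X_r$ and $Y'\in X'_1*\dots*X'_r$, then
\begin{equation}\label{esum}
Y\oplus Y'\in (X_1\oplus X_1')*\dots*(X_r\oplus X_r').
\end{equation}
In particular,
\begin{equation}\label{eret}
Y\in X*Z\implies Y\oplus X'\oplus Z'\in (X\oplus X')*(Z\oplus Z').
\end{equation}

As in \cite{bs}, a class $D$ {\it densely generates} $\cu$ if no smaller retraction-closed triangulated subcategory contains $D$. By (\ref{eret}), this means that each object of $\cu$ is a retract of an element of some $Q_1[a_1]*\dots*Q_r[a_r]$ with $Q_j\in D$ and $a_j\in\z$. A full additive subcategory $\bu\subset\cu$ is {\it negative} if $\cu(P,Q[i])=0$ for all $P,Q\in\obj\bu$ and $i>0$.

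A {\it weight structure} $w$ on $\cu$ (see \cite{bws}) is a pair of retraction-closed classes $\cu_{w\le0}$ and $\cu_{w\ge0}$, stable under $[-1]$ and $[1]$ respectively, such that $\cu(\cu_{w\le 0},\cu_{w\ge0}[1])=0$ and $\obj\cu=\cu_{w\le0}*\cu_{w\ge0}[1]$. Its {\it heart} $\hw$ is the full subcategory on the intersection of the two classes. One calls $w$ {\it bounded} if each object lies in a shift of either class. In that case $\hw$ is a negative retraction-closed subcategory that generates $\cu$; see \cite[Proposition 1.2.4]{bs}. Conversely, by \cite[Corollary 2.1.2]{bs}, the retraction-closure of a negative densely generating subcategory is the heart of a bounded weight structure.

The next lemma is a form of \cite[Theorem 2.1.1(I.1, III)]{bs}.

\begin{lem}\label{lwt}
Let $\bu$ be negative in $\cu$, let $P,Q_1,\dots,Q_r\in\obj\bu$, and let $i\in\z$. If $P[i]$ is a retract of some $M\in Q_1[a_1]*\dots*Q_r[a_r]$, then $P$ is a retract of $Q=\bigoplus_{j:\,a_j=i}Q_j$.
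\end{lem}
\begin{proof}
Let $Q',Q''\in\obj\bu$ and $a\ge b$. Then $\cu(Q''[b],Q'[a+1])=0$, so any element of $Q'[a]*Q''[b]$ is isomorphic to $Q'[a]\oplus Q''[b]$ and belongs to $Q''[b]*Q'[a]$. Hence we may sort the factors so that the $a_j$ do not decrease, and then merge those with $a_j=i$. We obtain distinguished triangles
\[
M'\to M\to U,\qquad L\to M'\to Q[i],
\]
where $L$ is an iterated extension of the $Q_j[a_j]$ with $a_j<i$, and $U$ is one of those with $a_j>i$. By negativity, $\cu(P[i],U)=0=\cu(L,P[i])$. The first equality shows that the inclusion $P[i]\to M$ lifts to $M'$. The second one shows that the composition $M'\to M\to P[i]$ factors through $Q[i]$. Thus $\id_{P[i]}$ factors through $Q[i]$.
\end{proof}

\subsection{Rank functions: basics}\label{srank}

\begin{defi}\label{drank}
1. A {\it rank function} on $\cu$ (see \cite{cl}) is a function $\rho:\obj\cu\to\re_{\ge0}$ such that $\rho(X[1])=\rho(X)$, $\rho(X\oplus Z)=\rho(X)+\rho(Z)$, and $\rho(Y)\le\rho(X)+\rho(Z)$ whenever $Y\in X*Z$.

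2. A {\it Sylvester rank function} on $R$ (see \cite{mal}, \cite{sch}) is a function $\rk$ from rectangular matrices over $R$ to $\re_{\ge0}$ such that
\begin{itemize}
\item[(i)] $\rk(0)=0$ and $\rk(I_1)=1$;
\item[(ii)] $\rk(AB)\le\min(\rk A,\rk B)$;
\item[(iii)] $\rk(C\oplus D)=\rk C+\rk D$, where $C\oplus D=\sm C00D$;
\item[(iv)] $\rk\sm CE0D\ge\rk C+\rk D$.
\end{itemize}
We write $\pp(R)$ for the set of these functions. One calls $\rk$ {\it faithful} if $\rk(a)>0$ for all non-zero $a\in R$.

3. A {\it state} on $K_0(R)$ is a homomorphism $s:K_0(R)\to\re$ such that $s([R])=1$ and $s([P])\ge0$ for all $P\in\obj\proj R$. It is {\it induced} by $\rk$ if $\rk(e)=s([eR^n])$ for each idempotent $n\times n$ matrix $e$.

4. $R$ is {\it stably finite} if $AB=I_n$ implies $BA=I_n$ for $n\times n$ matrices.
\end{defi}

The rank condition says that $R^n$ can be a retract of $R^m$ only if $n\le m$. It follows from stable finiteness. By (i)--(iii) it also follows from $\pp(R)\neq\emptyset$.

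The following construction is due to Chuang and Lazarev; we include the short verification.

\begin{pr}\label{pcl}
Let $\rho$ be a rank function on $K^b(\proj R)$ with $\rho(R)=1$. For a morphism $f:P\to Q$ in $\proj R$ put
\[
r(f)=\tfrac12\bigl(\rho(P)+\rho(Q)-\rho(\co f)\bigr).
\]
Then the restriction of $r$ to matrices belongs to $\pp(R)$, and $r(e)=\rho(eR^n)$ for each idempotent $n\times n$ matrix $e$.
\end{pr}
\begin{proof}
We have $r\ge0$ since $\co f\in Q*P[1]$. Clearly, $r(f)$ depends only on the isomorphism class of the arrow $f$ and is additive on direct sums; moreover, $r(0)=0$ and $r(\id_P)=\rho(P)$. This gives (i), (iii), and the formula for $r(e)$.

If $h=\sm ax0b$ is a triangular morphism in $\proj R$, then $\co a$ is a termwise split subcomplex of $\co h$ with quotient $\co b$. Hence $r(h)\ge r(a)+r(b)$; this gives (iv).

Now consider $P\xrightarrow{f}Q\xrightarrow{g}T$. The morphism $(gf,g):P\oplus Q\to T$ is isomorphic to $(0,g)$, and it is triangular with diagonal entries $gf$ and $Q\to0$. Thus $r(gf)\le r(g)$. Similarly, $\binom{f}{gf}:P\to Q\oplus T$ is isomorphic to $\binom f0$ and is triangular with diagonal entries $0\to Q$ and $gf$. Thus $r(gf)\le r(f)$, and (ii) is proved.
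\end{proof}

\subsection{A Hahn--Banach lemma}\label{shb}

Statements of the following type are well known; cf. \cite{fuc}, \cite{gh}, and \cite{br}.

\begin{lem}\label{lhb}
Let $S$ be a commutative monoid with a preorder $\preceq$ such that $0\preceq x$ for all $x$, and $x\preceq y$ implies $x+z\preceq y+z$. Let $p:S\to\re_{\ge0}$ be monotone, subadditive, and homogeneous (that is, $p(nx)=np(x)$ for $n\ge0$). Assume that $p$ is additive on a submonoid $S_0$.

Then there is a monotone additive $\rho:S\to\re_{\ge0}$ such that $\rho\le p$ on $S$ and $\rho=p$ on $S_0$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the group completion of $S$. Write $\gamma\le\gamma'$ if $\gamma'-\gamma=[y]-[x]$ for some $x\preceq y$; this is a translation-invariant preorder on $\Gamma$. We claim that
\begin{equation}\label{ecanc}
[u]\le[v]\implies p(u)\le p(v).
\end{equation}
Indeed, $[u]\le [v]$ gives $u+y+z=v+x+z$ for some $z$ and some $x\preceq y$. So $u+t\preceq v+t$ for $t=x+z$. By induction $nu+t\preceq nv+t$, whence $np(u)\le p(nu+t)\le np(v)+p(t)$ for all $n$.

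Put
\[
q(\gamma)=\inf\{p(y)/n:\ n\ge1,\ y\in S,\ n\gamma\le[y]\}.
\]
This is finite since $[x]-[z]\le[x]$. Directly from the definition, $q$ is subadditive, $q(m\gamma)=mq(\gamma)$ for $m\ge1$, $q([x])\le p(x)$, and $q(\gamma)=0$ if $\gamma\le0$.

By (\ref{ecanc}), the formula $\lambda([u]-[v])=p(u)-p(v)$ for $u,v\in S_0$ defines a homomorphism on the subgroup generated by $S_0$. If $n([u]-[v])\le[y]$, then $np(u)\le p(y)+np(v)$ by (\ref{ecanc}); so $\lambda\le q$ on this subgroup. Now $q$ induces a sublinear function on $\Gamma\otimes\q$. The Hahn--Banach theorem, which holds with the usual proof for real-valued linear maps on $\q$-vector spaces, extends $\lambda$ to a homomorphism $\lambda:\Gamma\to\re$ with $\lambda\le q$.

Set $\rho(x)=\lambda([x])$. If $x\preceq y$, then $\rho(x)-\rho(y)\le q([x]-[y])=0$. So $\rho$ is monotone, and hence non-negative.
\end{proof}

\section{Main results}\label{smain}

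In \S\ref{sdual} we prove a general duality theorem for rank functions. In \S\ref{sext} we combine it with Lemma \ref{lwt} and answer the question from the introduction.

\subsection{The general existence theorem for rank functions}\label{sdual}

We start from the overlapping argument.

\begin{lem}\label{lstair}
1. If $n\ge 1$ and $Y_i\in X_i*Z_i$ for $1\le i\le n$, then
\[
Y_1\oplus\dots\oplus Y_n\in X_1*(Z_1\oplus X_2)*\dots*(Z_{n-1}\oplus X_n)*Z_n.
\]

2. If $Y\in X*Z$, then $Y^n$ is a retract of an element of the $(n+1)$-fold product $(X\oplus Z)*\dots*(X\oplus Z)$.
\end{lem}
\begin{proof}
1. The object $Y_i$ belongs to the product of $n+1$ factors that has $X_i$ in place $i$, $Z_i$ in place $i+1$, and zeros elsewhere. Add these presentations using (\ref{esum}).

2. Apply assertion 1 to $n$ copies of $Y$. Then use (\ref{esum}) to add $Z$ to the first factor and $X$ to the last one.
\end{proof}

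\begin{rema}\label{rstair}
Let $M=N\oplus P$. Apply assertion 1 to the $2n$ relations
\[
N\in M*P[1],\quad 0\in N[1]*N[2],\quad 0\in P[2]*P[3],\quad\dots,\quad 0\in N[2n-1]*N[2n].
\]
One obtains $N\in M*M[1]*\dots*M[2n-1]*N[2n]$, which is \cite[Lemma 1.1.1]{bs}. What matters for us is the number of factors in assertion 2: it is $n+1$, whereas placing the triangles one after another would give $2n$.
\end{rema}

\begin{defi}\label{dcost}
1. A {\it cost function} on $\cu$ is a function $\de:\obj\cu\to\re_{\ge0}$ such that $\de(0)=0$, $\de(X[1])=\de(X)$, $\de(X)\le\de(Y)$ whenever $X$ is a retract of $Y$, and $\de(Y)\le\de(X)+\de(Z)$ whenever $Y\in X*Z$.

2. Put $\Sigma_nX=X\oplus X[1]\oplus\dots\oplus X[n-1]$. For a cost function $\de$ we set
\[
\bde(X)=\lim_{m\to\infty}\frac{\de(X^m)}m,\qquad \hde(X)=\lim_{n\to\infty}\frac{\bde(\Sigma_nX)}n.
\]
\end{defi}

The sequence $\de(X^m)$ is subadditive, so the first limit exists and equals the infimum. Clearly, $\bde$ is a cost function again. Hence the sequence $\bde(\Sigma_nX)$ is subadditive as well, and
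\begin{equation}\label{einf}
\hde(X)=\inf_{m,n\ge1}\frac{\de((\Sigma_nX)^m)}{mn}\le\de(X).
\end{equation}
Note that rank functions are precisely the additive cost functions.

\begin{theo}\label{tdual}
Let $\de$ be a cost function on $\cu$.

I. The following statements are valid.

1. $\hde$ is a cost function, and $\hde(X^m)=m\hde(X)$ for $m\ge 0$.

2. If $Y\in X*Z$, then $\hde(Y)\le\hde(X\oplus Z)$.

3. $\hde(X[1]\oplus W)=\hde(X\oplus W)$ for all $X,W\in\obj\cu$.

II. Let $S_0\subset\obj\cu$ contain $0$ and be closed under direct sums, and assume that $\hde$ is additive on $S_0$. Then there is a rank function $\rho\le\de$ that agrees with $\hde$ on $S_0$.

III. For each $X\in\obj\cu$ the number $\hde(X)$ is the maximum of $\rho(X)$ over all rank functions $\rho\le\de$.
\end{theo}
\begin{proof}
I.1. The operation $\Sigma_n$ commutes with shifts and direct sums, and $Y\in X*Z$ implies $\Sigma_nY\in\Sigma_nX*\Sigma_nZ$. Since $\bde(X^m)=m\bde(X)$, the assertion follows by passing to the limit.

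2. Lemma \ref{lstair}(2), applied to $Y^m\in X^m*Z^m$, gives
\[
\de(Y^{mn})\le(n+1)\,\de((X\oplus Z)^m).
\]
Dividing by $mn$ and letting $m$ and $n$ tend to infinity, we obtain $\bde(Y)\le\bde(X\oplus Z)$. Now apply this inequality to $\Sigma_nY\in\Sigma_nX*\Sigma_nZ$, divide by $n$, and pass to the limit.

3. The object $\Sigma_n(X[1]\oplus W)$ is a retract of $\Sigma_{n+1}(X\oplus W)$, and $(\Sigma_n(X\oplus W))[1]$ is a retract of $\Sigma_{n+1}(X[1]\oplus W)$. Apply $\bde$, divide by $n$, and pass to the limit.

II. Let $S$ be the monoid of isomorphism classes of objects of $\cu$. Let $\preceq$ be the preorder on $S$ generated by the relations
\[
W\preceq X\oplus W,\qquad Y\preceq X\oplus Z\ \text{ for }Y\in X*Z,\qquad X\oplus W\preceq X[1]\oplus W\preceq X\oplus W.
\]
Each of these three families is stable under adding an object to both sides; for the second one this is (\ref{eret}). By part I, the function $\hde$ is subadditive, homogeneous, and monotone for $\preceq$. So Lemma \ref{lhb} gives a monotone additive $\rho\le\hde\le\de$ that agrees with $\hde$ on $S_0$. Monotonicity for the second and third families says exactly that $\rho$ is a rank function.

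III. If $\rho\le\de$ is a rank function, then $mn\rho(X)=\rho((\Sigma_nX)^m)\le\de((\Sigma_nX)^m)$. So $\rho(X)\le\hde(X)$ by (\ref{einf}). Equality is attained by part II for $S_0=\{X^m:m\ge0\}$.
\end{proof}

Let $G$ densely generate $\cu$. Define $\de_G(X)$ as the least $r$ such that $X$ is a retract of an element of some $G[a_1]*\dots*G[a_r]$. This is the complexity of Dimitrov, Haiden, Katzarkov, and Kontsevich \cite{dhkk} at the parameter value $t=0$. It is a cost function by (\ref{eret}).

\begin{coro}\label{cgen}
1. $\hde_G(X)$ is the maximum of $\rho(X)$ over all rank functions with $\rho(G)\le1$.

2. A non-zero rank function on $\cu$ exists if and only if $\de_G(G[b_1]\oplus\dots\oplus G[b_N])=N$ for all $N$ and all $b_1,\dots,b_N\in\z$.
\end{coro}
\begin{proof}
1. A rank function satisfies $\rho\le\de_G$ if and only if $\rho(G)\le1$. So Theorem \ref{tdual}(III) applies.

2. A non-zero rank function $\rho$ has $\rho(G)>0$, and we may assume $\rho(G)=1$. Then $N=\rho(\bigoplus G[b_j])\le\de_G(\bigoplus G[b_j])\le N$. Conversely, the stated equalities give $\hde_G(G)=1$, and assertion 1 applies.
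\end{proof}

Together with (\ref{einf}), assertion 1 is Theorem \ref{tint}(\ref{i4}).

\begin{rema}\label{rdual}
Bondarko and Sosnilo proved in \cite{null} that cohomological functors detect whether an object is a retract of an iterated extension of objects from a given set. Corollary \ref{cgen} may be viewed as a numerical counterpart of this fact. Also, the principle that degenerations do not matter asymptotically is familiar from the theory of tensors; see \cite{str}, where it is likewise accompanied by a duality theorem.
\end{rema}

\subsection{On extending additive functions from negative subcategories}\label{sext}

Let $\bu$ be a full additive subcategory that densely generates $\cu$. A function $\mu:\obj\bu\to\re_{\ge0}$ will be called {\it additive} if it is invariant under isomorphisms and $\mu(P\oplus Q)=\mu(P)+\mu(Q)$. For such a $\mu$ let $\de_\mu(X)$ be the infimum of $\sum_j\mu(Q_j)$ over all products $Q_1[a_1]*\dots*Q_r[a_r]$ with $Q_j\in\obj\bu$ that contain an object having $X$ as a retract. By (\ref{eret}), $\de_\mu$ is a cost function. A rank function satisfies $\rho\le\de_\mu$ if and only if $\rho\le\mu$ on $\bu$.

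\begin{theo}\label{text}
Let $\bu$ be a negative subcategory that densely generates $\cu$, and let $\mu:\obj\bu\to\re_{\ge0}$ be additive.

I. $\mu$ extends to a rank function on $\cu$ if and only if $\mu(P)\le\mu(Q)$ whenever $P,Q\in\obj\bu$ and $P$ is a retract of $Q$.

II. Assume that $\bu$ is the heart of a bounded weight structure.

1. Then $\mu$ extends to a rank function on $\cu$.

2. The largest value at $X\in\obj\cu$ of such an extension is $\hde_\mu(X)$.
\end{theo}
\begin{proof}
I. The condition is clearly necessary. Assume that it holds. We claim that $\hde_\mu(P)=\mu(P)$ for $P\in\obj\bu$.

We have $\hde_\mu(P)\le\de_\mu(P)\le\mu(P)$. For the opposite inequality suppose that $(\Sigma_nP)^m$ is a retract of $M\in Q_1[a_1]*\dots*Q_r[a_r]$, where $Q_j\in\obj\bu$. For each $0\le i<n$ the object $P^m[i]$ is a retract of $M$. By Lemma \ref{lwt}, $P^m$ is a retract of $\bigoplus_{j:\,a_j=i}Q_j$, and so
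\[
m\mu(P)\le\sum_{j:\,a_j=i}\mu(Q_j).
\]
Summing over $i$ we obtain $mn\mu(P)\le\sum_j\mu(Q_j)$. Thus $\de_\mu((\Sigma_nP)^m)\ge mn\mu(P)$, and the claim follows from (\ref{einf}).

It remains to apply Theorem \ref{tdual}(II) to $\de_\mu$ and $S_0=\obj\bu$.

II.1. The heart is retraction-closed. So if $Q\cong P\oplus P'$, then $P'\in\obj\bu$ and $\mu(Q)=\mu(P)+\mu(P')\ge\mu(P)$. Hence part I applies.

2. Any extension of $\mu$ is at most $\de_\mu$, and hence at most $\hde_\mu$. By Theorem \ref{tdual}(III) there is a rank function $\rho\le\de_\mu$ with $\rho(X)=\hde_\mu(X)$. The function $\mu-\rho$ on $\obj \bu$ is non-negative and additive, so it extends to a rank function $\rho'$ by assertion II.1. Then $\rho+\rho'$ extends $\mu$, and its value at $X$ is at least $\hde_\mu(X)$.
\end{proof}

This proves Theorem \ref{tint}(\ref{i3}). Now we deduce parts \ref{i1} and \ref{i2} of that theorem and Corollary \ref{cint}.

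\begin{coro}\label{cring}
Let $R$ be a ring.

1. $\pp(R)\neq\emptyset$ if and only if $R$ satisfies the rank condition. In particular, every stably finite ring has a Sylvester rank function.

2. Every state on $K_0(R)$ is induced by an element of $\pp(R)$.

3. If $R$ is simple, then it is stably finite if and only if it has a faithful Sylvester rank function.

4. Let $G\neq0$ densely generate $\cu$, and let $\cu(G,G[i])=0$ for $i>0$. Then $\End(G)$ satisfies the rank condition if and only if $\cu$ has a non-zero rank function. In particular, if $K^b(\proj R)$ is equivalent to $K^b(\proj R')$ as a triangulated category and $R$ satisfies the rank condition, then so does $R'$.
\end{coro}
\begin{proof}
1. The ``only if'' part was noted in \S\ref{srank}. Assume the rank condition. The category $\bu$ of finitely generated free modules is negative in $K^b(\proj R)$ and densely generates it. The rank condition says that $\mu(R^n)=n$ is well defined and satisfies the hypothesis of Theorem \ref{text}(I). So $\mu$ extends to a rank function on $K^b(\proj R)$, and Proposition \ref{pcl} gives an element of $\pp(R)$.

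2. For a state $s$ take $\bu=\proj R$ and $\mu(P)=s([P])$. If $Q\cong P\oplus P'$, then $\mu(Q)-\mu(P)=s([P'])\ge 0$. Apply Theorem \ref{text}(I) and Proposition \ref{pcl}.

3. By axioms (ii) and (iii), the elements of rank zero form a proper two-sided ideal. So every Sylvester rank function on a simple ring is faithful, and one implication follows from assertion 1.

Conversely, let $\rk$ be faithful and $AB=I_n$ for $n\times n$ matrices $A$ and $B$. Then $e=BA$ is an idempotent of rank $n$, since $I_n=AeB$. The matrices $e\oplus(I_n-e)$ and $I_n$ factor through each other, so $\rk(I_n-e)=0$. By (ii) all entries of $I_n-e$ have rank zero, and thus $e=I_n$.

4. The rank condition for $\End(G)$ means that $G^n$ is a retract of $G^m$ only if $n\le m$. If it holds, apply Theorem \ref{text}(I) to the subcategory of all $G^n$ and $\mu(G^n)=n$. Conversely, a non-zero rank function is positive on $G$, and this forces the condition.
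\end{proof}

\section{Some examples}\label{sex}

In this section $k$ is a field. We show that the statements of \S\ref{smain} cannot be simplified in the obvious ways.

\subsection{Both stabilizations are needed}

Let $\cu=K^b(\proj k)$ and $G=k^2$. Any rank function with $\rho(G)\le1$ has $\rho(k)\le1/2$. On the other hand, $\Sigma_nk$ has cohomology in $n$ different degrees, so $\de_G(\Sigma_nk)=n$. Hence one cannot omit the multiples in Theorem \ref{tint}(\ref{i4}).

Next let $\cu=K^b(\proj(k\times k))$ and $G=X\oplus W$, where $X$ and $W$ are the two simple modules. Put $Y=X[1]\oplus W$. Every rank function has $\rho(Y)=\rho(G)$. Yet Lemma \ref{lwt} shows that one needs $m$ copies of $G[1]$ and $m$ copies of $G$ to build an object having $Y^m$ as a retract. So $\bde_G(Y)=2$, and one cannot omit the shifts either.

\subsection{Negativity cannot be dropped}

Let $\Lambda=k[x,y]/(x,y)^2$, and let $\cu$ be the quotient of the bounded derived category of finitely generated $\Lambda$-modules by $K^b(\proj\Lambda)$. It is generated by $G=k$. The ring $\End(G)$ is the direct limit of the matrix algebras $M_{2^n}(k)$ along unital embeddings; see \cite{chen}. So it is stably finite, and $\mu(G^n)=n$ satisfies the monotonicity condition of Theorem \ref{text}(I).

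However, the exact sequence $0\to k^2\to\Lambda\to k\to0$ gives $G\cong G^2[1]$ in $\cu$. Thus $\rho(G)=2\rho(G)$ for any rank function $\rho$, and $\mu$ does not extend.

\section{An application: rank inequalities for matrices}\label{smat}

Here we repeat the argument of \S\ref{sdual} with matrices in place of objects.

\subsection{On block triangular matrices}

Let $R$ be a ring; we allow matrices with no rows or no columns. We say that $A$ {\it factors through} $B$, and write $A\lesssim B$, if $A=XBY$ for some matrices $X$ and $Y$. For instance, any matrix obtained from $B$ by deleting and permuting rows and columns factors through $B$. The {\it inner rank} $\inn(A)$ is the least $m$ such that $A\lesssim I_m$.

Let $\tri_n(A)$ be the set of block upper triangular matrices with $n$ diagonal blocks, all equal to $A$. Axiom (iv) gives
\begin{equation}\label{etri}
\rk T\ge n\rk A\qquad\text{for }T\in\tri_n(A),\ \rk\in\pp(R).
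\end{equation}
The matrix form of Lemma \ref{lstair} is as follows.

\begin{lem}\label{lmstair}
If $H=\sm CE0D$ and $n\ge1$, then some $T\in\tri_n(C\oplus D)$ factors through $H^{\oplus(n+1)}$.
\end{lem}
\begin{proof}
Number the copies of $H$ by $0,\dots,n$. In copy $s$ assign level $s$ to the rows and columns of $C$, and level $s+1$ to those of $D$. Delete levels $0$ and $n+1$, and order the remaining rows and columns by level. The diagonal block of level $i$ is $C\oplus D$, since its two parts come from different copies of $H$. The only other non-zero blocks are copies of $E$, with rows of level $s$ and columns of level $s+1$.
\end{proof}

\subsection{The description of rank inequalities}

\begin{theo}\label{tmat}
Let $A$ and $B$ be matrices over $R$.

I. The following conditions are equivalent.

(a) $\rk A\le\rk B$ for all $\rk\in\pp(R)$.

(b) For each $\ve>0$ there are $n\ge1$, $m\le\ve n$, and $T\in\tri_n(A)$ such that $T\lesssim B^{\oplus n}\oplus I_m$.

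II. If $R$ satisfies the rank condition, then
\[
\max_{\rk\in\pp(R)}\rk A=\inf\{\inn(T)/n:\ n\ge1,\ T\in\tri_n(A)\}.
\]
\end{theo}
\begin{proof}
Fix $\beta>0$. For any matrix $F$ put
\[
p(F)=\inf\Bigl\{\frac{\beta j+m}n:\ n\ge1,\ j,m\ge0,\ T\lesssim B^{\oplus j}\oplus I_m\text{ for some }T\in\tri_n(F)\Bigr\}.
\]
This number is finite, $p(0)=0$, $p(I_1)\le1$, and $p(B)\le\beta$. We check four more properties.

(1) If $F'\lesssim F$, then $p(F')\le p(F)$. Indeed, if $F'=XFY$ and $T\in\tri_n(F)$, then $X^{\oplus n}TY^{\oplus n}\in\tri_n(F')$.

(2) $p(F\oplus F')\le p(F)+p(F')$. Indeed, for $T\in\tri_n(F)$ and $T'\in\tri_{n'}(F')$ the matrix $T^{\oplus n'}\oplus T'^{\oplus n}$ becomes an element of $\tri_{nn'}(F\oplus F')$ after a permutation of rows and columns.

(3) If $T\in\tri_n(F)$, then $p(T)\ge np(F)$, because $\tri_r(T)\subset\tri_{rn}(F)$. Together with (2) this gives $p(F^{\oplus n})=np(F)$.

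(4) $p(C\oplus D)\le p(H)$ for $H=\sm CE0D$. Indeed, for $T$ as in Lemma \ref{lmstair}, properties (1) and (3) give $np(C\oplus D)\le p(T)\le(n+1)p(H)$, and $n$ is arbitrary.

Let $S$ be the set of matrices, where two matrices are identified if they factor through each other. It is a commutative monoid under $\oplus$. Let $\preceq$ be the preorder generated by $\lesssim$ and by the relations $C\oplus D\preceq\sm CE0D$; the resulting ordered monoid is the Malcolmson semigroup of \cite{hl}. The preorder is compatible with $\oplus$, since $\sm CE0D\oplus W$ has the same shape with $D\oplus W$ in place of $D$.

By (1)--(4), Lemma \ref{lhb} applies to $p$ and $S_0=\{A^{\oplus n}:n\ge0\}$. We obtain a monotone additive $\rho\le p$ with $\rho(A)=p(A)$. It satisfies all the axioms of a Sylvester rank function, except that $\lambda=\rho(I_1)$ is only known to lie in $[0,1]$. If $\lambda=0$, then $\rho=0$, since every matrix factors through an identity matrix. Otherwise $\rho/\lambda\in\pp(R)$.

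I. Condition (b) implies (a) by (\ref{etri}). Assume (a). Then $p(A)=\rho(A)\le\rho(B)\le\beta$. Hence there is $T\in\tri_n(A)$ such that $T\lesssim B^{\oplus j}\oplus I_m$ and $\beta j+m<(\beta+\beta^2)n$. It follows that $j<n+\beta n$ and $m<(\beta+\beta^2)n$. Let $b=\inn(B)$. Replacing each copy of $B$ beyond the first $n$ by $I_b$, we obtain
\[
T\lesssim B^{\oplus n}\oplus I_{m'}\quad\text{with}\quad m'\le(\beta+\beta^2+b\beta)n.
\]
For small $\beta$ this gives (b).

II. Take $B=0$. Then $p(A)$ is the infimum in question, and $\rk A\le p(A)$ for all $\rk\in\pp(R)$ by (\ref{etri}). If $p(A)=0$, we are done, since $\pp(R)\neq\emptyset$ by Corollary \ref{cring}(1). Otherwise $\lambda>0$, and $\rk=\rho/\lambda$ satisfies $\rk A\ge p(A)$.
\end{proof}

Part I is Theorem \ref{tint}(\ref{i5}).

\begin{rema}\label{rmat}
1. Take $B=0$ and $A=I_1$ in this proof. The elements of $\tri_n(I_1)$ are invertible, so the rank condition gives $p(I_1)=1$. Thus $\rho\in\pp(R)$, and we obtain a proof of Corollary \ref{cring}(1) that uses only Lemmas \ref{lhb} and \ref{lmstair}.

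2. Triangular matrices cannot be replaced by diagonal ones in part II. Let $R=k[x]/(x^2)$. The matrix $\sm x10x=\binom1x(x,1)$ has inner rank $1$, so $\rk(x)\le1/2$ for all $\rk\in\pp(R)$. Yet $\inn(xI_n)=n$. Indeed, let $xI_n=(U_0+xU_1)(V_0+xV_1)$, where the $U_i$ are $n\times m$ and the $V_i$ are $m\times n$ matrices over $k$. Then $U_0V_0=0$ and $U_0V_1+U_1V_0=I_n$. So the sum of the ordinary ranks of $U_0$ and $V_0$ is at most $m$ and at least $n$.

3. Part II describes the elements that are killed by all Sylvester rank functions. They can be non-zero in a stably finite ring, so simplicity cannot be omitted in Corollary \ref{cring}(3). For instance, consider the commutative local $k$-algebra with basis $1,a,v_1,v_2,\dots$, where $v_i^2=a$, $v_iv_j=0$ for $i\ne j$, and $av_i=a^2=0$. The matrix $aI_n=(v_iv_j)_{i,j\le n}$ has inner rank $1$, whence $\rk(a)=0$ for every Sylvester rank function.
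\end{rema}

\begin{thebibliography}{DHKK14}

\bibitem[BBD82]{bbd} Beilinson A., Bernstein J., Deligne P., Faisceaux pervers, Ast\'erisque 100 (1982), 5--171.

\bibitem[BlR92]{br} Blackadar B., R{\o}rdam M., Extending states on preordered semigroups and the existence of quasitraces on $C^*$-algebras, J. Algebra 152 (1992), 240--247.

\bibitem[Bon10]{bws} Bondarko M.V., Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), J. K-Theory 6 (2010), 387--504.

\bibitem[BoS16]{null} Bondarko M.V., Sosnilo V.A., A Nullstellensatz for triangulated categories, St. Petersburg Math. J. 27 (2016), 889--898.

\bibitem[BoS18]{bs} Bondarko M.V., Sosnilo V.A., On constructing weight structures and extending them to idempotent completions, Homology Homotopy Appl. 20 (2018), 37--57.

\bibitem[Che11]{chen} Chen X.-W., The singularity category of an algebra with radical square zero, Doc. Math. 16 (2011), 921--936.

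\bibitem[ChL21]{cl} Chuang J., Lazarev A., Rank functions on triangulated categories, J. Reine Angew. Math. 781 (2021), 127--164.

\bibitem[Cun78]{cun} Cuntz J., Dimension functions on simple $C^*$-algebras, Math. Ann. 233 (1978), 145--153.

\bibitem[DHKK14]{dhkk} Dimitrov G., Haiden F., Katzarkov L., Kontsevich M., Dynamical systems and categories, Contemp. Math. 621 (2014), 133--170.

\bibitem[Fuc74]{fuc} Fuchssteiner B., Sandwich theorems and lattice semigroups, J. Funct. Anal. 16 (1974), 1--14.

\bibitem[Goo91]{goo} Goodearl K.R., Von Neumann regular rings, 2nd ed., Krieger, Malabar, 1991.

\bibitem[GoH76]{gh} Goodearl K.R., Handelman D., Rank functions and $K_0$ of regular rings, J. Pure Appl. Algebra 7 (1976), 195--216.

\bibitem[HuL23]{hl} Hung T.F., Li H., Malcolmson semigroups, J. Algebra 623 (2023), 193--233; arXiv:2201.01432.

\bibitem[Mal80]{mal} Malcolmson P., Determining homomorphisms to skew fields, J. Algebra 64 (1980), 399--413.

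\bibitem[Sch85]{sch} Schofield A.H., Representations of rings over skew fields, London Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.

\bibitem[Str88]{str} Strassen V., The asymptotic spectrum of tensors, J. Reine Angew. Math. 384 (1988), 102--152.

\end{thebibliography}

\end{document}
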